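\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Prophet inequalities for stochastic control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare a stochastic control problem with its pathwise relaxation, in which the controller knows the whole noise path and pays no penalty. For a (fractional) Brownian motion in $\R^n$ with controlled drift, and any symmetric convex running cost of superlinear polynomial growth, we show that adapted linear controls do as well as a prophet who faces $C\log n$ times more noise. This factor is optimal up to $\log\log n$, and the gap persists under Davis--Burstein penalties of bounded polynomial degree. For costs measured in a Banach space, a dimension-free inequality holds if and only if the space is $K$-convex.
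\end{abstract}

\subjclass{Primary 93E20; Secondary 60G15, 46B09}
\keywords{Stochastic control, Duality, Pathwise control, Prophet inequality}
\maketitle

\section{Introduction}

A classical inequality of Krengel, Sucheston and Garling \cite{KS} says that a prophet, who sees a sequence of independent nonnegative rewards in advance, earns on average at most twice as much as a gambler who must use a stopping time. The same comparison can be made in stochastic control. Consider the basic dynamics
\begin{equation*}
dX=\mu\,dt+\sigma\,dB,\qquad X_0=x\in\R^n,
\end{equation*}
with a cost $\int_0^TL(X_t,\mu_t)\,dt$ to be minimized. The gambler uses adapted controls and obtains the value $V$. The prophet solves a \textit{deterministic} control problem for each path of $B$ and obtains, on average, a smaller value $\bar v$.

The usual way of relating the two is to charge the prophet for looking ahead. This leads to dualities of the form
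\begin{equation*}
(D):\quad \inf_{\nu}\E[\,\dots]=\sup_{z}\E\Big[\inf_{\mu}\,[\,\dots+z\,]\Big],
\end{equation*}
with $\nu$ adapted, $\mu$ unrestricted and $z$ a penalty. They are due to Davis--Burstein \cite{DB} and, in discrete time, to Rogers \cite{R07} and Brown--Smith--Sun \cite{BSS}. Diehl, Friz and Gassiat \cite{DFG} gave a general continuous time formulation by means of rough paths; for recent extensions see \cite{BF,BDFF}. The known optimal penalties are built from the solution of the stochastic problem, which in high dimension is not available. One therefore works with a restricted class of penalties, or with none, and \cite{DFG} stresses the question of what remains of $(D)$ for concrete classes. Without a penalty, the best one can hope for is a \textit{prophet inequality}
\begin{equation*}
(P):\quad \bar v(x,\sigma)\le V(x,\sigma)\le \bar v(\kappa x,\kappa\sigma).
\end{equation*}
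It says that a single family of deterministic problems determines the stochastic value, up to a factor $\kappa$ in the data.

For these dynamics, the comparisons known to us concern quadratic costs or dimension one. Davis--Burstein \cite{DB} treat the linear quadratic problem. Kabluchko--Lifshits \cite{KL1,KL2} treat quadratic costs for general classes of noise; for Brownian motion the long-run ratio $V/\bar v$ is $2$. Lifshits--Setterqvist \cite{LS} compare the energies needed to keep a scalar Brownian motion in a strip. Guarantees for particular discrete problems are given in \cite{BaB}. For the related adversarial problem of chasing convex functions, the optimal competitive ratio is polynomial in $n$ \cite{AGGT,Se}.

We determine the order of $\kappa$ for general symmetric convex costs, up to an iterated logarithm. There are three results.

(I) In \textbf{Section \ref{sec:upper}} we prove $(P)$ with $\kappa=C\log(n+1)$, for every horizon, every initial point and every, possibly degenerate, matrix $\sigma$. No HJB equation is used, and $B$ may be a fractional Brownian motion of any Hurst index. The proof turns the prophet's control into an adapted one. We regress it on the noise, which is affordable by Pisier's $K$-convexity inequality, and then reflect the anticipating half of the regression kernel into the past.

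(II) In \textbf{Section \ref{sec:lower}} we show that the logarithm belongs to the problem and not to the method. If $\kappa_n$ is the best constant in $(P)$ for Brownian noise and costs $\|x\|_a^2+\|u\|_b^2$, with two arbitrary norms on $\R^n$, then for large $n$
\begin{equation*}
c\,\frac{\log n}{\log\log n}\le\kappa_n\le C\log n .
\end{equation*}
The lower bound holds against all adapted controls, linear or not. It remains valid, up to a factor $k$, if the prophet is charged any Davis--Burstein penalty which is linear in the control and of degree $k$ in the noise. Recall that degree one closes the gap in the additive linear quadratic problem \cite{DB,DFG}.

(III) Also in \textbf{Section \ref{sec:lower}}, we characterize the geometries in which the dimension plays no role. If costs are measured in a Banach space $E$, then $(P)$ holds with a constant independent of $n$ exactly when $E$ is $K$-convex.

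\section{Notation}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell_1$ norm and $\|\cdot\|_{\op}$ for the operator norm. Constants $c,C>0$ are universal unless stated otherwise.

Let $B$ be a fractional Brownian motion on $[0,T]$ with Hurst index $H\in(0,1)$ and $d$ independent components, and let $(\mathcal F_t)$ be its filtration. Set $\mathcal M=L^1([0,T];\R^n)$ and let $\mathcal A$ consist of the progressively measurable processes with paths in $\mathcal M$.

If $\phi$ is $\R^d$-valued, piecewise $C^1$ and supported in $[0,T]$, then $\int\phi\,dB$ is centered Gaussian with variance $\|\phi\|_H^2=c_H\int|\hat\phi(\xi)|^2|\xi|^{1-2H}d\xi$, see \cite{PT}. This norm is invariant under translations and reflections. Since $|1-2H|<1$, the Hilbert transform is bounded on $L^2(|\xi|^{1-2H}d\xi)$, see \cite{HMW}. Hence there is $C_H\ge1$ such that
\begin{equation}\label{eq:interval}
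\|1_I\phi\|_H\le C_H\|\phi\|_H\qquad\text{for every interval }I.
\end{equation}
For Brownian motion $C_H=1$.

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the first Wiener chaos, that is, the closed linear span of the $B^i_t$. It acts componentwise on random vectors. For a finite-dimensional normed space $E$, the (Gaussian) $K$-convexity constant $\K(E)$ is the norm of $\Pi$ on $L^2(\Omega;E)$. For a seminorm we pass to the quotient, and for a Banach space we take the supremum over finite-dimensional subspaces. The space is $K$\textit{-convex} if $\K(E)<\infty$. We use two theorems of Pisier (\cite{P82}, \cite[Ch.~2]{P89}):
\begin{itemize}
\item[(K1)] $\K(E)\le C\log(1+\dim E)$.
\item[(K2)] $E$ fails to be $K$-convex if and only if, for every $N$, it has a subspace which is $2$-isomorphic to $\ell_1^N$.
\end{itemize}

\section{Pathwise control without penalty}\label{sec:upper}

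\subsection{The pathwise value}

\begin{definition}\label{def:cost}
A convex function $L:\R^n\times\R^n\to[0,\infty)$ is a \emph{symmetric cost}, with exponents $1<p\le q<\infty$, if $L(x,u)=L(-x,u)=L(x,-u)$ and
\begin{equation*}
s^pL(z)\le L(sz)\le s^qL(z),\qquad s\ge1,\ z\in\R^{2n}.
\end{equation*}
We write $\K(L)=1\vee\sup_{A>0}\K(E_A)$, where $E_A$ is $\R^{2n}$ with the seminorm whose unit ball is $\{L\le A\}$.
\end{definition}

The model case is $\|x\|_a^p+\|u\|_b^q$ with two seminorms. A symmetric cost has polynomial growth, and convexity and symmetry give
\begin{equation}\label{eq:mono}
L(sx,s'u)\le L(x,u),\qquad |s|,|s'|\le1 .
\end{equation}
By (K1), $\K(L)\le C\log(n+1)$.

For a continuous path $\eta$ in $\R^n$ and $\mu\in\mathcal M$, put
\begin{equation*}
J(x,\eta,\mu)=\int_0^TL(X_t,\mu_t)\,dt,\qquad X_t=x+\int_0^t\mu_s\,ds+\eta_t .
\end{equation*}
The two values to be compared are
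\begin{equation*}
V(x,\sigma)=\inf_{\nu\in\mathcal A}\E\,J(x,\sigma B,\nu),\qquad
\bar v(x,\sigma)=\E\Big[\inf_{\mu\in\mathcal M}J(x,\eta,\mu)\Big|_{\eta=\sigma B}\Big].
\end{equation*}
We refer to $(x,\sigma)$ as the \textit{data}. A random, possibly anticipating, control is \textit{simple} if it takes finitely many values in $\mathcal M$, each a step function with jumps at dyadic multiples of $T$.

\begin{proposition}\label{prop:simple}
The value $\bar v$ is well defined and $\bar v\le V<\infty$. For every $A>\bar v$ there is a simple control with expected cost less than $A$.
\end{proposition}

\begin{proof}
Fix $\eta$ and a control $\mu$ of finite cost. The states $X^R$ of the truncations $\mu^R=\mu1_{|\mu|\le R}$ converge uniformly to $X$, and by \eqref{eq:mono}
\begin{equation*}
L(X^R,\mu^R)\le\tfrac12L(2X^R,0)+2^{q-1}L(X,\mu).
\end{equation*}
So the costs converge, by dominated convergence. A bounded control is in turn a bounded a.e.\ limit of dyadic step functions with rational values. Enumerating these as $(\mu^i)$, we get $\inf_\mu J=\inf_iJ(x,\eta,\mu^i)$, which is measurable in $\eta$. Each $J(x,\sigma B,\mu^i)$ is integrable. Thus the best of $\mu^1,\dots,\mu^N$ is a simple control whose expected cost decreases to $\bar v$ as $N\to\infty$. The inequalities $\bar v\le V\le\E J(x,\sigma B,0)$ are clear.
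\end{proof}

\subsection{Prophet inequality}

\begin{theorem}\label{thm:upper}
Let $L$ be a symmetric cost with exponents $p,q$. For all $T>0$, $x\in\R^n$ and $\sigma\in\R^{n\times d}$,
\begin{equation*}
\bar v(x,\sigma)\le V(x,\sigma)\le\bar v(\kappa x,\kappa\sigma)\le\kappa^q\,\bar v(x,\sigma),\qquad \kappa=C_0\,\K(L),
\end{equation*}
where $C_0$ depends only on $p,q,H$. In particular $\kappa\le C(p,q,H)\log(n+1)$. The same bounds hold if the infimum defining $V$ is restricted to controls $\nu_t=f(t)+\int_0^t\ell(t-s)\,dB_s$ with deterministic $f$ and $\ell$.
\end{theorem}

\begin{example}
Let $L(x,u)=\|M_1x\|_{\ell_r}^p+\|M_2u\|_{\ell_s}^p$, with $1<p,r,s<\infty$ and arbitrary matrices $M_1,M_2$. Since $\ell_r$ and $\ell_s$ are $K$-convex, $V\le C(p,r,s,H)\,\bar v$ in every dimension.
\end{example}

\begin{remark}
A terminal cost cannot be allowed. For scalar Brownian motion, $x=0$ and the cost $\int_0^T\mu_t^2\,dt+MX_T^2$, the pathwise value is $MT/(1+MT)$, while the Riccati equation gives $V=\log(1+MT)$.
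\end{remark}

The proof rests on the next lemma, which makes a linear control adapted at a price independent of the dimension.

\begin{lemma}\label{lem:reflect}
Let $\psi_t(s)\in\R^{n\times d}$ be constant on the cells of a finite grid in $[0,T]^2$. Set $\mu_t=\int_0^T\psi_t(s)\,dB_s$ and $X_t=\sigma B_t+\int_0^t\mu_s\,ds$. There is a continuous, piecewise linear kernel $\ell$ such that $\nu_t=\int_0^t\ell(t-s)\,dB_s$ and $Y_t=\sigma B_t+\int_0^t\nu_s\,ds$ satisfy
\begin{equation*}
\E L\Big(\frac{(Y_t,\nu_t)}{8C_H}\Big)\le\frac1T\int_0^T\E L(X_\tau,\mu_\tau)\,d\tau,\qquad 0\le t\le T .
\end{equation*}
\end{lemma}

\begin{proof}
We have $X_t=\int_0^Tk_t(s)\,dB_s$ with $k_t(s)=\sigma1_{s\le t}+\int_0^t\psi_r(s)\,dr$. Put $k_t=\psi_t=0$ for $t<0$. For $|r|\le T/2$, average along diagonals:
\begin{equation*}
\bar k(r)=\frac2T\int_0^{T/2}k_{s+r}(s)\,ds,\qquad
\bar\psi(r)=\frac2T\int_0^{T/2}\psi_{s+r}(s)\,ds .
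\end{equation*}
Then $\bar\psi$ is continuous and piecewise linear, and $\bar k(r)=\sigma1_{r\ge0}+\int_{-T/2}^r\bar\psi$. Negative lags $r$ describe anticipation, and we fold them over by setting
\begin{equation*}
h(r)=\bar k(r)-\bar k(-r),\qquad \ell_0(r)=\bar\psi(r)+\bar\psi(-r),\qquad 0<r\le T/2 .
\end{equation*}
This gives $h(r)=\sigma+\int_0^r\ell_0$. By Fubini's theorem, the adapted control $\nu^0_t=\int_0^t\ell_0(t-s)\,dB_s$ has the state $Y^0_t=\int_0^th(t-s)\,dB_s$ for $t\le T/2$.

Fix such a $t$. By time reversal, $(Y^0_t,\nu^0_t)$ has the law of $\int_0^t(h,\ell_0)(r)\,dB_r$. The substitutions $\tau=s\pm r$ show that this vector equals $\frac2T\int_0^T(G^+_\tau+G^-_\tau)\,d\tau$, where
\begin{equation*}
G^\pm_\tau=\int_0^t(\pm k_\tau,\psi_\tau)(\tau\mp r)\,1_{[0,T/2]}(\tau\mp r)\,dB_r .
\end{equation*}
The integrand is obtained from $(\pm k_\tau,\psi_\tau)1_{[0,T]}$ by restriction to an interval, a translation and possibly a reflection. Applying \eqref{eq:interval} to each linear functional of it, we find
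\begin{equation*}
\Cov(G_\tau^\pm/C_H)\le\Cov(\pm X_\tau,\mu_\tau).
\end{equation*}
Thus $(\pm X_\tau,\mu_\tau)$ is, in law, the sum of $G_\tau^\pm/C_H$ and an independent centered Gaussian vector. Jensen's inequality and the symmetry of $L$ give $\E L(G^\pm_\tau/C_H)\le\E L(X_\tau,\mu_\tau)$. By convexity once more,
\begin{equation*}
\E L\Big(\frac{(Y^0_t,\nu^0_t)}{4C_H}\Big)\le\frac1{2T}\sum_\pm\int_0^T\E L(G_\tau^\pm/C_H)\,d\tau\le\frac1T\int_0^T\E L(X_\tau,\mu_\tau)\,d\tau .
\end{equation*}

To cover the whole horizon, take $\ell(r)=\frac12\ell_0(r/2)$. The corresponding state kernel is $h(r/2)$. By self-similarity, $(Y_t,\nu_t)$ has the law of $(2^HY^0_{t/2},2^{H-1}\nu^0_{t/2})$, and we conclude with \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first inequality is in Proposition \ref{prop:simple}, and the last follows from $J(\kappa x,\kappa\eta,\kappa\mu)\le\kappa^qJ(x,\eta,\mu)$.

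For the middle one, let $\kappa_1\ge1$ be the constant of Lemma \ref{lem:proj} in the appendix and set $\kappa=16C_H\kappa_1$. Let $A>\bar v(\kappa x,\kappa\sigma)$. Take a simple control $\mu$ for the data $(\kappa x,\kappa\sigma)$, with state $X$ and expected cost less than $A$. Since
\begin{equation*}
\Pi X_t=\kappa\sigma B_t+\int_0^t\Pi\mu_s\,ds,
\end{equation*}
Lemma \ref{lem:proj}, applied to $(X_t,\mu_t)$ for each $t$, shows that $\Pi\mu/\kappa_1$ has expected cost less than $A$ for the data $(0,16C_H\sigma)$.

This control is a step function of time. Its finitely many values can be approximated in $L^2$ by linear combinations of values of $B$. As the errors are Gaussian, all their moments tend to zero, so the expected costs converge. We may therefore assume that the control has the form required in Lemma \ref{lem:reflect}. Dividing the output of that lemma by $8C_H$, we obtain an adapted control $\nu'$ of convolution type, with expected cost less than $A$ for the data $(0,2\sigma)$.

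By Jensen's inequality and \eqref{eq:mono}, the deterministic control $\nu''=\frac2\kappa\E\mu$ has cost less than $A$ for the data $(2x,0)$. By convexity, $\frac12(\nu'+\nu'')$ has expected cost less than $A$ for the data $(x,\sigma)$.
\end{proof}

\section{Lower bounds for the duality gap}\label{sec:lower}

From now on $B$ is a standard Brownian motion. Bourgain \cite{Bo} showed that (K1) is sharp. This says only that the linearization above can be expensive, and leaves open whether \textit{nonlinear} adapted controls can match the prophet. The following theorem shows that they cannot.

\begin{theorem}\label{thm:lower}
Let $T=1$. For every sufficiently large $n$ there are a matrix $\sigma$ and norms $\|\cdot\|_a$, $\|\cdot\|_b$ on $\R^n$ such that, for $L(x,u)=\|x\|_a^2+\|u\|_b^2$, we have $V(0,\sigma)>0$ and
\begin{equation*}
V(0,\sigma)\ge c\Big(\frac{\log n}{\log\log n}\Big)^2\,\bar v(0,\sigma).
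\end{equation*}
\end{theorem}

Since $\bar v(0,\kappa\sigma)=\kappa^2\bar v(0,\sigma)$ for such costs, this is the lower bound on $\kappa_n$ stated in the introduction.

\subsection{Example I, inspired by Bourgain--Brezis \cite{BoB}}

Fix an integer $D\ge2$ and set
\begin{equation*}
N=D^2,\qquad m=N^3 .
\end{equation*}
The state will be a polynomial of degree $O(D)$ on a product of $N$ spheres, each with its own noise and its own time scale. An adapted controller will pay for each scale separately, which gives norms of order $N$. The prophet knows where on a sphere the next fluctuations will occur, and cancels the contribution of the slower scales there beforehand. This gives norms of order $D$.

Damping coarse scales where finer ones are active is the idea of Bourgain--Brezis \cite{BoB}. We implement it with polynomials of degree $O(\sqrt N)$, as in Bourgain's example \cite{Bo,IRRRY} and in the approximation of the OR function by Nisan--Szegedy \cite{NS}. Two lemmas come first.

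\begin{lemma}\label{lem:damp}
There are polynomials $F_j(a;u)$, $1\le j\le N$, in the variables $(a_i,u_i)_{i<j}$, linear in $a$ and of degree at most $2D-2$ in $u$, with the following property. If $u_i\in[0,1]$ and $|a_i|\le M(u_i+1/N)$ for all $i\le N$, then
\begin{equation*}
|F_j(a;u)|\le8M\quad\text{for all }j,\qquad\Big|\sum_{j=1}^N\big(a_j+u_jF_j(a;u)\big)\Big|\le4M .
\end{equation*}
\end{lemma}

\begin{proof}
The Fej\'er kernel $(\sin D\varphi/\sin\varphi)^2$ is a polynomial of degree $D-1$ in $\sin^2\varphi$. So
\begin{equation*}
\chi(D^2\sin^2\varphi)=\Big(\frac{\sin D\varphi}{D\sin\varphi}\Big)^4
\end{equation*}
defines a polynomial $\chi$ of degree $2D-2$, with $\chi(0)=1$ and $0\le\chi(s)\le\min(1,s^{-2})$ on $[0,N]$. Let $\varepsilon_i$ be independent Bernoulli variables with means $u_i$, and put
\begin{equation*}
S_j=\sum_{k\le j}a_k\,\E\chi(\varepsilon_{k+1}+\dots+\varepsilon_j),\qquad S_0=0 .
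\end{equation*}
Each expectation is a polynomial in $u$ of degree at most $2D-2$. Different indices $k$ with $\varepsilon_k=1$ give different values of $\varepsilon_{k+1}+\dots+\varepsilon_j$. Therefore
\begin{equation*}
|S_j|\le M+M\,\E\sum_{k\le j}\varepsilon_k\chi(\varepsilon_{k+1}+\dots+\varepsilon_j)\le M+M\sum_{s=0}^N\chi(s)\le4M .
\end{equation*}
Conditioning on $\varepsilon_j$ gives $S_j-S_{j-1}=a_j+u_jF_j$, where $F_j=S_j|_{a_j=0,\,u_j=1}-S_{j-1}$. Both claims follow.
\end{proof}

Next we describe one scale. Let $r$ be a positive integer and $(W_\tau)_{\tau\le r}$ a Brownian motion in $\R^m$ with covariance $\tau I/m$. Put $g_\tau=0$ on $[0,1)$ and $g_\tau=W_i-W_{i-1}$ on $[i,i+1)$ for $i\ge1$. Then $-g$ is an adapted control, with state $\beta_\tau=W_\tau-\int_0^\tau g_s\,ds$.

\begin{lemma}\label{lem:scale}
There are processes $e,y$ with values in the unit ball of $\R^m$, and Lipschitz processes $R,P$ with values in the symmetric matrices, all measurable functions of $W$, such that for a.e.\ $\tau$
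\begin{enumerate}
\item[(i)] $\E|g_\tau-e_\tau|^2+\E|\beta_\tau-y_\tau|^2\le C/N$;
\item[(ii)] $0\le R_\tau\le P_\tau\le I$, \ $y_\tau y_\tau^T\le P_\tau$ \ and \ $\Tr P_\tau\le10m/N$;
\item[(iii)] $\|\dot R_\tau-e_\tau e_\tau^T\|_{\op}\le1/N$ \ and \ $\|\dot P_\tau\|_{\op}\le1/N$.
\end{enumerate}
If $W$ is replaced by $OW$ with $O$ orthogonal, then $R,P$ are replaced by $ORO^T,OPO^T$.
\end{lemma}

\begin{proof}
Set $e_0=0$. For an integer $i\ge1$, write $g_i=g^\parallel+g^\perp$, where $g^\parallel$ is the projection onto the span of the $e_{i'}$ with $(i-N)_+\le i'<i$. Let $e_i=g^\perp/|g^\perp|$ and $e_\tau=e_{\lfloor\tau\rfloor}$. The span has dimension at most $N$ and is independent of $g_i$, so
\begin{equation*}
\E|g_i-e_i|^2\le\E|g^\parallel|^2+\E\big(|g^\perp|^2-1\big)^2\le\frac Nm+\frac2m+\frac{N^2}{m^2}.
\end{equation*}
For $\tau\in[i,i+1)$ we have $\beta_\tau=W_\tau-W_i+(i+1-\tau)g_i$, which has covariance $vI/m$ with $v\le1$. Hence $\E(|\beta_\tau|-1)_+^2\le\E(|\beta_\tau|^2-v)^2\le2/m$. For $\tau'=\lfloor N\tau\rfloor/N$ we also have $\E|\beta_\tau-\beta_{\tau'}|^2\le2/N$. Letting $y_\tau$ be the point of the unit ball nearest to $\beta_{\tau'}$, we obtain (i).

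Define
\begin{equation*}
R_\tau=\int_0^\tau\Big(1-\frac{\tau-s}N\Big)_+e_se_s^T\,ds,\qquad
S_\tau=\int_{(\tau-N)_+}^\tau e_se_s^T\,ds .
\end{equation*}
Any $N+1$ consecutive $e_i$ are orthogonal. So $0\le R_\tau\le S_\tau$, and $S_\tau$ is dominated by the orthogonal projection onto the span of $\{e_s:(\tau-N)_+\le s\le\tau\}$. As $\dot R_\tau=e_\tau e_\tau^T-S_\tau/N$, the first part of (iii) holds.

For an integer $l\ge0$, let $P_{lN}$ be the orthogonal projection onto the span of all $e_s,y_s$ with $s\in[0,r]$ and $|s-lN|\le2N$. Its rank is at most $10N^2=10m/N$. Interpolate linearly between these times, which gives $\|\dot P\|_{\op}\le1/N$. If $\tau\in[lN,(l+1)N]$, then both $P_{lN}$ and $P_{(l+1)N}$ dominate $S_\tau$ and $y_\tau y_\tau^T$. This proves (ii). The last assertion is clear from the construction.
\end{proof}

Of these processes, only $P$ looks into the future.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
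\textit{Step 1: the problem.} Let $\Theta=(S^{m-1})^N$, with points $\theta=(\theta_1,\dots,\theta_N)$ and supremum norm $\|\cdot\|_\infty$. The state space $E$ consists of the restrictions to $\Theta$ of polynomials of degree at most $8D$ which have mean zero for the uniform measure. Thus
\begin{equation}\label{eq:dim}
\dim E\le(Nm+1)^{8D}\le D^{72D}.
\end{equation}
Let $r_1,\dots,r_N\ge N^2$ be integers, to be chosen in Step 3. With $\Delta_j$ the Laplace--Beltrami operator in $\theta_j$, set
\begin{equation*}
\cL=\frac1{m-1}\sum_{j=1}^Nr_j\Delta_j,\qquad\|\phi\|_a=\|\cL\phi\|_\infty,\qquad\|\phi\|_b=\|\phi\|_\infty .
\end{equation*}
Both are norms on $E$, since $\cL$ annihilates only constants. Let $B=(B^1,\dots,B^N)$, with independent Brownian motions $B^j$ in $\R^m$, and
\begin{equation*}
(\sigma B_t)(\theta)=\sum_{j=1}^N(mr_j)^{-1/2}\langle\theta_j,B^j_t\rangle .
\end{equation*}

\textit{Step 2: adapted controls.} Let $\vartheta$ start from a fixed point of $\Theta$ and solve
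\begin{equation*}
d\vartheta^j=\sqrt{\frac{2r_j}{m-1}}\,\big(I-\vartheta^j(\vartheta^j)^T\big)\,dB^j-r_j\vartheta^j\,dt .
\end{equation*}
Its components are spherical Brownian motions, and its generator is $\cL$. Let $\nu\in\mathcal A$ have finite expected cost and state $X$. We apply It\^o's formula to $X_t(\vartheta_t)$. The cross variation of $\sigma B$ and $\vartheta$ contributes the drift
\begin{equation*}
\sum_{j=1}^N(mr_j)^{-1/2}\sqrt{\frac{2r_j}{m-1}}\,(m-1)=N\sqrt{\frac{2(m-1)}m}\ge N .
\end{equation*}
The stochastic integrals are martingales, because $E$ is finite-dimensional and $\E\int_0^1\|X_t\|_a^2\,dt<\infty$. Hence
\begin{equation*}
N\le\E X_1(\vartheta_1)-\E\int_0^1(\nu_t+\cL X_t)(\vartheta_t)\,dt .
\end{equation*}
Now $X_1=\int_0^1\nu_t\,dt+\sigma B_1$ and $\E\|\sigma B_1\|_\infty\le\sum_jr_j^{-1/2}\le1$. So $N-1\le\E\int_0^1(\|X_t\|_a+2\|\nu_t\|_b)\,dt$, and by Cauchy--Schwarz
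\begin{equation}\label{eq:Vlower}
V(0,\sigma)\ge(N-1)^2/5 .
\end{equation}

\textit{Step 3: the time scales.} Once $r_j$ is chosen, apply Lemma \ref{lem:scale} to $W^j_\tau=(r_j/m)^{1/2}B^j_{\tau/r_j}$. Denote by $g^j,\beta^j,e^j,y^j,R^j,P^j,\dot R^j,\dot P^j$ the resulting processes evaluated at $\tau=r_jt$. Let $\gamma=2m/(m-1)\in[2,4]$, and define the following random, time-dependent polynomials in $\theta$:
\begin{align*}
a_j&=-\langle\theta_j,e^j\rangle, & u_j&=\langle\theta_j,e^j\rangle^2, & b_j&=F_j(a;u),\\
a_j'&=\langle\theta_j,y^j\rangle+\gamma b_j\langle\theta_j,R^j\theta_j\rangle, & u_j'&=\langle\theta_j,P^j\theta_j\rangle, & c_j&=\gamma^{-1}F_j(a';u').
\end{align*}
Since $\sqrt u\le D(u+1/N)$, Lemma \ref{lem:damp} applies to $(a,u)$ with $M=D$, and gives $|b_j|\le8D$. By (ii), $|a'_j|\le(u_j')^{1/2}+32Du_j'$, so the lemma applies to $(a',u')$ with $M=33D$. Thus, for any choice of the $r_j$ and everywhere on $\Theta$,
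\begin{equation}\label{eq:main}
|b_j|+|c_j|\le CD,\qquad\Big|\sum_j(a_j+u_jb_j)\Big|+\Big|\sum_j(a_j'+\gamma u'_jc_j)\Big|\le CD .
\end{equation}
The degrees of $b_j$, $a_j'$ and $c_j$ in $\theta$ are at most $4D-3$, $4D-1$ and $8D-5$ respectively. Moreover $b_j$ and $c_j$ involve only $\theta_i$, $B^i$ and $r_i$ with $i<j$.

Suppose that $r_1,\dots,r_{j-1}$ have been chosen. Extend $b_j,c_j$ by zero to negative times, and let $\tilde b_j,\tilde c_j$ be their averages over $[t-\delta,t]$. These are bounded by $CD$, vanish at $t=0$, and are Lipschitz in $t$ with constant $CD/\delta$. Take a deterministic $\delta>0$ so small that
\begin{equation}\label{eq:moll}
\E\int_0^1\big(\|b_j-\tilde b_j\|_\infty^2+\|c_j-\tilde c_j\|_\infty^2\big)\,dt\le1/N .
\end{equation}
Then take $r_j\ge N^2$ so large that
\begin{equation}\label{eq:slow}
\|\partial_t\tilde b_j\|_\infty+\|\partial_t\tilde c_j\|_\infty+\|\cL\tilde b_j\|_\infty+\|\cL\tilde c_j\|_\infty\le r_j/N .
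\end{equation}
This is possible, since the left side has a deterministic bound which depends only on $D$, $\delta$ and $r_1,\dots,r_{j-1}$.

\textit{Step 4: the prophet.} For a symmetric matrix $M$ write $[M]_j=\langle\theta_j,M\theta_j\rangle-\Tr M/m$. This is a spherical harmonic of degree two in $\theta_j$, so $\cL[M]_j=-\gamma r_j[M]_j$. Also $\|[M]_j\|_\infty\le2\|M\|_{\op}$, and $\cL$ multiplies linear functions of $\theta_j$ by $-r_j$. Set $X=\sum_jX^j$, where
\begin{equation*}
X^j_t=\frac1{r_j}\Big(\langle\theta_j,\beta^j\rangle+\tilde b_j[R^j]_j+\tilde c_j[P^j]_j\Big).
\end{equation*}
Each $X_t^j$ has degree at most $8D$ and mean zero in $\theta_j$, so it lies in $E$. As $r_j^{-1}W^j_{r_jt}=(mr_j)^{-1/2}B^j_t$, we have $X_t=\sigma B_t+\int_0^t\mu_s\,ds$ with $\mu=\sum_j\mu^j$ and
\begin{equation}\label{eq:muj}
\mu^j=-\langle\theta_j,g^j\rangle+\tilde b_j[\dot R^j]_j+\tilde c_j[\dot P^j]_j+\frac1{r_j}\Big([R^j]_j\,\partial_t\tilde b_j+[P^j]_j\,\partial_t\tilde c_j\Big).
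\end{equation}
Since $\tilde b_j,\tilde c_j$ do not depend on $\theta_j$,
\begin{equation*}
-\cL X^j=\langle\theta_j,\beta^j\rangle+\gamma\tilde b_j[R^j]_j+\gamma\tilde c_j[P^j]_j-\frac1{r_j}\Big([R^j]_j\,\cL\tilde b_j+[P^j]_j\,\cL\tilde c_j\Big).
\end{equation*}
By (ii) and (iii), each of
\begin{equation*}
[\dot R^j]_j-u_j,\qquad[\dot P^j]_j,\qquad[R^j]_j-\langle\theta_j,R^j\theta_j\rangle,\qquad[P^j]_j-u_j'
\end{equation*}
is bounded by $10/N$, and so by $C/D$ after multiplication with $b_j$ or $c_j$. Write $\phi\approx\phi'$ if $\E\int_0^1\|\phi_t-\phi'_t\|_\infty^2\,dt\le C/D^2$. Using also (i), \eqref{eq:moll} and \eqref{eq:slow}, we obtain
\begin{equation*}
\mu^j\approx a_j+u_jb_j,\qquad-\cL X^j\approx a'_j+\gamma u'_jc_j .
\end{equation*}
We sum over the $N=D^2$ scales. The triangle inequality and \eqref{eq:main} yield
\begin{equation}\label{eq:vupper}
\bar v(0,\sigma)\le\E\int_0^1\big(\|X_t\|_a^2+\|\mu_t\|_b^2\big)\,dt\le CD^2 .
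\end{equation}

By \eqref{eq:Vlower} and \eqref{eq:vupper}, $V\ge cD^2\bar v$. Given a large $n$, take the largest $D$ with $D^{72D}\le n$, so that $D\ge c\log n/\log\log n$. By \eqref{eq:dim} we can enlarge $E$ to dimension $n$, adding coordinates with Euclidean costs and no noise. This changes neither value.
\end{proof}

\subsection{Polynomial Davis--Burstein penalties}

Let $\Lambda_k$ be the class of square integrable $\R^n$-valued processes $\lambda$ such that $\E[\lambda_t\,|\,\mathcal F_t]=0$ and $\lambda_t$ lies in the sum of the Wiener chaoses of order at most $k$. The best bound which these penalties provide is
\begin{equation*}
V_k=\sup_{\lambda\in\Lambda_k}\E\Big[\inf_{\mu\in L^2([0,1];\R^n)}\Big\{J(0,\sigma B,\mu)+\int_0^1\langle\lambda_t,\mu_t\rangle\,dt\Big\}\Big].
\end{equation*}
The penalty has mean zero for square integrable adapted controls. So $\bar v\le V_k\le V$ for costs as in Theorem \ref{thm:lower}.

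\begin{theorem}\label{thm:penalty}
In the example of Theorem \ref{thm:lower}, for every $k\ge1$,
\begin{equation*}
V(0,\sigma)\ge c\Big(\frac{\log n}{k\log\log n}\Big)^2\,V_k .
\end{equation*}
\end{theorem}

\begin{proof}
Let $(X,\mu)$ be as in Step 4. Apart from the first, each term in \eqref{eq:muj} is the product of a bounded function of $B^1,\dots,B^{j-1}$ and a factor $[M]_j$, where $M$ is a bounded function of $B^j$. By the equivariance in Lemma \ref{lem:scale}, $M$ is even in $B^j$ and $\E M$ is a multiple of the identity, so that $\E[M]_j=0$. These terms are therefore orthogonal to the first chaos. Hence $\Pi\mu=-\sum_j\langle\theta_j,g^j\rangle$, which is adapted.

Bernstein's inequality states that $|f'(0)|\le k\max_{[-1,1]}|f|$ for polynomials $f$ of degree at most $k$. By the Hahn--Banach and Riesz theorems there is a signed measure $\zeta$ on $[-1,1]$, of total variation at most $k$, with $\int f\,d\zeta=f'(0)$ for all such $f$. Consider the Mehler operators
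\begin{equation*}
\mathcal P_\rho F(B)=\E\big[F(\rho B+\sqrt{1-\rho^2}\,B')\,\big|\,B\big],
\end{equation*}
with $B'$ an independent copy of $B$. They multiply the $i$-th chaos by $\rho^i$, and are contractions of $L^2(\Omega;E)$ for every norm on $E$.

The control $\hat\mu=\int\mathcal P_\rho\mu\,\zeta(d\rho)$ has the state $\int\mathcal P_\rho X\,\zeta(d\rho)$, because $\int\rho\,d\zeta=1$. By \eqref{eq:vupper}, its expected cost is at most $Ck^2D^2$. Its projection onto the chaoses of order at most $k$ is the adapted process $\Pi\mu$, so $\E\int_0^1\langle\lambda_t,\hat\mu_t\rangle\,dt=0$ for all $\lambda\in\Lambda_k$. Thus $V_k\le Ck^2D^2$, and we conclude with \eqref{eq:Vlower}.
\end{proof}

\subsection{Example II, costs of $\ell_1$ type}

Example I uses supremum norms. By transferring it to $\ell_1$ we can say exactly which spaces admit a dimension-free inequality.

\begin{theorem}\label{thm:char}
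For a real Banach space $E$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is $K$-convex.
\item[(b)] There is a constant $C_E$ such that $V\le C_E\,\bar v$ for all $n,T,x,\sigma$ and all costs $L(x,u)=\|M_1x\|_E^2+\|M_2u\|_E^2$ with linear maps $M_1,M_2:\R^n\to E$.
\end{enumerate}
\end{theorem}

Call a seminorm \textit{of $\ell_1$ type} if it has the form $|M\cdot|_1$ for some matrix $M$.

\begin{lemma}\label{lem:lift}
Consider a problem with $T=1$, $x=0$, $L=\|x\|_a^2+\|u\|_b^2$ and values $V,\bar v$. For every $A>\bar v$ there is a problem of the same form, with both seminorms of $\ell_1$ type, whose values satisfy $V'\ge V$ and $\bar v'\le2A$.
\end{lemma}

\begin{proof}
Take a simple control $\mu$, with state $X$ and expected cost less than $A$. Fix $M$ such that $\|\sigma h\|_a$ and $\|\sigma h\|_b$ are at most $M|h|_1$ for all $h\in\R^d$. Take a dyadic grid $t_i=i/I$ and a finite partition $\mathcal C$ of $\Omega$, so fine that $\mu$ is constant on $(t_{i-1},t_i)\times z$ for all $i$ and all $z\in\mathcal C$. Let $\bar B$ interpolate the values $\E[B_{t_i}|\,\mathcal C]$ linearly. Denote by $u_{i,z}$ and $w_{i,z}$ the increments of $\int\mu\,dt$ and of $\bar B$ over $[t_{i-1},t_i]$ on the cell $z$. Then
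\begin{equation*}
x_{i,z}:=\sum_{i'\le i}(u_{i',z}+\sigma w_{i',z})=\E[X_{t_i}\,|\,z].
\end{equation*}

The new state is a pair $(Q,h)$, with $Q=(Q_{i,z})_{1\le i\le I,\,z\in\mathcal C}$ and $h\in\R^d$. The new noise is $\sigma'B=(0,B)$. With the convention $Q_{I+1,z}=0$, define seminorms of $\ell_1$ type by
\begin{align*}
\|(Q,h)\|_a'&=\sum_{i,z}|Q_{i,z}-Q_{i+1,z}|\,\|x_{i,z}\|_a+M\Big|h-\sum_{i,z}Q_{i,z}w_{i,z}\Big|_1,\\
\|(Q,h)\|_b'&=\sum_{i,z}|Q_{i,z}|\,\|u_{i,z}\|_b+M|h|_1 .
\end{align*}
Summation by parts gives
\begin{equation*}
\pi(Q,h):=\sum_{i,z}Q_{i,z}u_{i,z}+\sigma h=\sum_{i,z}(Q_{i,z}-Q_{i+1,z})\,x_{i,z}+\sigma\Big(h-\sum_{i,z}Q_{i,z}w_{i,z}\Big).
\end{equation*}
So $\pi$ is a contraction for both pairs of seminorms, and $\pi\sigma'=\sigma$. It maps adapted controls of the new problem to adapted controls of the old one without increasing the cost. Hence $V'\ge V$.

On the cell $z$, let the prophet raise $Q_{i,z}$ from $0$ to $1$ at constant speed during $[t_{i-1},t_i]$, and do nothing else. At time $t=t_{i-1}+s/I$, $0<s<1$, this control has seminorm $\|\mu_t\|_b$, and the state has seminorm
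\begin{equation*}
(1-s)\|x_{i-1,z}\|_a+s\|x_{i,z}\|_a+M|B_t-\bar B_t|_1 .
\end{equation*}
By Jensen's inequality,
\begin{equation*}
\bar v'\le\E\int_0^1\|\mu_t\|_b^2\,dt+\frac2I\sum_{i=1}^I\E\|X_{t_i}\|_a^2+2M^2\,\E\int_0^1|B_t-\bar B_t|_1^2\,dt .
\end{equation*}
The right side is at most $2A$ if we refine first the grid and then the partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The costs in (b) satisfy $\K(L)\le1\vee\K(E)$, so (a) implies (b) by Theorem \ref{thm:upper}. Conversely, by Theorem \ref{thm:lower} and Lemma \ref{lem:lift}, the ratio $V/\bar v$ is unbounded over problems with seminorms of $\ell_1$ type. If $E$ is not $K$-convex, then by (K2) each such cost is within a factor $4$ of a cost as in (b). Hence (b) fails.
\end{proof}

\begin{remark}
We do not know whether the factor $\log\log n$ in Theorem \ref{thm:lower} can be removed. Nor does Theorem \ref{thm:upper} cover costs of linear growth, since $\Pi$ is unbounded on $L^1$.
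\end{remark}

\section{Appendix: the first chaos projection for convex costs}

The $K$-convexity constant is defined through squared norms. In the proof of Theorem \ref{thm:upper} we used it for general costs, in the following form.

\begin{lemma}\label{lem:proj}
Let $L$ be a symmetric cost with exponents $p,q$. There is $C_1=C_1(p,q)\ge1$ such that, with $\kappa_1=C_1\K(L)$,
\begin{equation*}
\E L(\Pi F/\kappa_1)\le\E L(F)\qquad\text{for all }F\in L^2(\Omega;\R^{2n}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\E L(F)<A<\infty$, and let $\|\cdot\|$ be the seminorm of $E=E_A$ from Definition \ref{def:cost}. If $\|z\|>0$, then $L(z/\|z\|)=A$. The growth condition and convexity therefore give
\begin{equation*}
A\|z\|^p\le L(z)\le A\|z\|^q\quad\text{if }\|z\|\ge1,\qquad L(z)\le A\|z\|\quad\text{if }\|z\|\le1 .
\end{equation*}
In particular $\E\|F\|^p\le2$.

Recall that for $1\le r<\infty$ the $L^r$ and $L^2$ norms of a centered Gaussian vector in a normed space are equivalent, with constants depending only on $r$ \cite[Ch.~3]{LT}. Choose $G$ in the unit ball of $L^2(\Omega;E^*)$ with $\|\Pi F\|_{L^2(E)}=\E\langle\Pi F,G\rangle$. Since $\Pi$ is self-adjoint, $\K(E^*)=\K(E)$ and, with $p'=p/(p-1)$,
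\begin{equation*}
\|\Pi F\|_{L^2(E)}=\E\langle F,\Pi G\rangle\le\|F\|_{L^p(E)}\,\|\Pi G\|_{L^{p'}(E^*)}\le C(p)\,\K(L).
\end{equation*}
Using the equivalence of moments again, we get
\begin{equation*}
\E L(\Pi F/\kappa_1)\le A\big(\kappa_1^{-1}\E\|\Pi F\|+\kappa_1^{-q}\,\E\|\Pi F\|^q\big)\le A
\end{equation*}
when $C_1$ is large enough. It remains to let $A$ decrease to $\E L(F)$.
\end{proof}

\end{document}
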